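\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\SIP}{\operatorname{SIP}}
\newcommand{\CIP}{\operatorname{CIP}}
\newcommand{\tv}[1]{\mathbf{t}^{\mathbf{#1}}}

\title{A short solution to the intersection problems\\ for free-abelian times free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{MSC}: \texttt{20E05}, \texttt{20F10}, \texttt{20K01}.

\begin{abstract}
We give a short proof of the theorem of Delgado and Ventura that the subgroup and coset
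intersection problems are solvable in $\ZZ^m\times F_n$. A finitely generated subgroup with
projection $U\leqslant F_n$ is the kernel of a map from $\ZZ^m\times U$ to an abelian group
whose defining relators are the given generators. Intersections of subgroups and of cosets
then become the kernel and the fibres of a single homomorphism. The argument applies to any
finite number of subgroups, and also covers the membership problem, the finite index problem,
and the main case of the fixed point problem.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Intersecting two finitely generated subgroups is a routine task in a free-abelian group
$\ZZ^m$, where it amounts to linear algebra, and in a free group $F_n$, where it is done with
a product of finite graphs. In $\ZZ^m\times F_n$ the result need not even be finitely
generated. The standard example, attributed to Moldavanski in~\cite{BK}, is
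$\langle a,b\rangle\cap\langle ta,b\rangle$ in $\ZZ\times F_2$. Delgado and
Ventura~\cite[Theorems 4.5 and 4.8]{DV13} showed that one can nevertheless recognize the
finitely generated intersections, compute them, and decide whether two cosets meet. The purpose
of this note is to give a simpler proof of their theorem, which is the case $k=2$ of the
following statement.

\begin{mainthm}
Let $G=\ZZ^m\times F_n$, with $m,n\geqslant 0$. There is an algorithm which, given finite
generating sets for $H_1,\ldots,H_k\leqslant G$ and elements $g_1,\ldots,g_k\in G$,
\begin{itemize}
\item[\emph{(i)}] decides whether $g_1H_1\cap\cdots\cap g_kH_k$ is empty and, if it is not,
computes one of its elements;
\item[\emph{(ii)}] decides whether $H_1\cap\cdots\cap H_k$ is finitely generated and, if it
is, computes a basis for it.
\end{itemize}
\end{mainthm}

The earlier proofs begin by bringing each input subgroup $H$ into a normal form.
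In~\cite{DV13} this is a basis of $H$, obtained by carrying the abelian coordinates through a
Nielsen reduction. The basis yields $H\cap\ZZ^m$ and the \emph{abelian completion} of each
$w\in F_n$, that is, the affine variety of vectors which accompany $w$ in $H$. The
intersection is then projected to $F_n$, located by means of a diagram of abelianized
inclusions and translations, and lifted back by intersecting completions. A second proof for
subgroups~\cite{DV22} develops a theory of Stallings automata with abelian labels, with its own
foldings and products. The first proof was extended to Droms groups by Delgado, Ventura and
Zakharov~\cite{DVZ}. It was extended to $k$ subgroups by Delgado, Roy and Ventura~\cite{DRV},
using a block matrix which expresses that $k$ completions meet.

The proof below has no preparatory stage. If $U$ is the projection of $H$ to $F_n$, then $H$
contains $[U,U]$, so $H$ is the kernel of a map $\chi_H$ from $\ZZ^m\times U$ onto an abelian
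group. The generators of $H$, exactly as they are given, are defining relators for that group.
Placing the maps $\chi_{H_i}$ side by side, (i) becomes one linear system and (ii) becomes the
computation of one kernel. We never compute a basis of $H_i$, the subgroup $H_i\cap\ZZ^m$, or a
completion, and no abelian data are carried through any free group algorithm. The only results
quoted in the proof are classical algorithms for abelian groups alone and for free groups
alone, which the original proof uses as well.

Several ingredients are borrowed. That $H$ is normal in $\ZZ^m\times U$ is an instance of
Goursat's description of the subgroups of a direct product (see~\cite{BM}), and $\chi_H$ holds
the same information as the completions of~\cite{DV13}. The commutator identity in
Lemma~\ref{lem:key} is used in~\cite[Section 3.1]{DVZ} to study the projection of an
intersection. The final step, in which a finite index normal subgroup of a free group is
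computed and lifted, follows~\cite{DV13}, and its description by Cayley graphs is
in~\cite{DV22}. The simplification comes from applying the commutator identity to each input
subgroup at the outset, to present the target of $\chi_H$, and from intersecting inside $G$
rather than inside $F_n$.

We keep the conventions of~\cite{DV13}, whose results we number as in the arXiv version.
Vectors are rows, maps act on the right, and elements of $G$ are written $\tv{a}w$, with
$\mathbf{a}\in\ZZ^m$ and $w\in F_n$. Both factors are regarded as subgroups of $G$, and
$\pi\colon G\to F_n$ is the projection $\tv{a}w\mapsto w$. The abelian targets of our
homomorphisms are written additively.

Section~\ref{sec:tools} lists the classical tools and proves the two statements on which
everything rests. The theorem is deduced in Section~\ref{sec:int}. The remaining sections are
by-products: Section~\ref{sec:index} deals with membership and finite index, and
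Section~\ref{sec:fix} with fixed subgroups. The results of~\cite{DV13} on the isomorphism
problem, the classification of endomorphisms and the Whitehead problem are independent of the
theorem above, and we do not revisit them.

\section{Free-abelian times free groups}\label{sec:tools}

Fix $G=\ZZ^m\times F_n$, and let $t_1,\ldots,t_m$ be the standard generators of $\ZZ^m$. A
\emph{basis} of a finitely generated subgroup $N\leqslant G$ is a list
\begin{equation}\label{eq:basis}
\tv{b_1},\ldots,\tv{b_q};\quad \tv{a_1}z_1,\ldots,\tv{a_s}z_s
\end{equation}
of elements of $N$ such that the $\tv{b_i}$ form an abelian basis of $N\cap\ZZ^m$ and the $z_j$
form a free basis of $N\pi$. The last $s$ elements then freely generate a subgroup $S$ which
$\pi$ maps isomorphically onto $N\pi$. Since $N\cap\ZZ^m$ is central and is the kernel of $\pi$
on $N$, we get $N=(N\cap\ZZ^m)\times S$. So~\eqref{eq:basis} is a basis in the sense
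of~\cite{DV13}, where the last element is counted in the abelian component if $s=1$.

We shall use the following classical facts.

\begin{itemize}
\item[(A)] (Smith normal form; see~\cite[Chapter 8]{Sims}.) For finitely presented abelian
groups and homomorphisms given on generators, one can compute kernels, images and quotients,
decide whether an element has a preimage, and find one if so. One can decide whether such a
group is finite and, in that case, list its elements. One can compute an abelian basis of a
subgroup of $\ZZ^m$ from generators.

\item[(F1)] (Nielsen, Stallings; see~\cite{Sta,KM}.) Given finitely many generators of
$U\leqslant F_n$, one can compute a free basis of $U$, decide whether a given $w\in F_n$ lies
in $U$ and, if so, write $w$ in that basis.

\item[(F2)] (Howson~\cite{How}, Stallings~\cite{Sta}; for cosets,
\cite[Proposition 6.1]{BMV}.) Given finitely generated $U,U'\leqslant F_n$, the subgroup
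$U\cap U'$ has a finite, computable free basis. Given also $u,u'\in F_n$, one can decide
whether $uU\cap u'U'$ is empty and, if not, find an element $v$ in it. Since then
$uU\cap u'U'=v(U\cap U')$, both statements extend by induction to finitely many subgroups.

\item[(F3)] (Schreier; see~\cite[Section I.3]{LS}.) Given a homomorphism from a free group of
finite rank $r$ onto a finite group $C$, one can compute a free basis of its kernel, from a
spanning tree of the Cayley graph of $C$. It has $1+|C|(r-1)$ elements.
\end{itemize}

Let $H=\langle h_1,\ldots,h_p\rangle\leqslant G$, and put
$U=H\pi=\langle h_1\pi,\ldots,h_p\pi\rangle$, so that $H\leqslant\ZZ^m\times U$. Take any free
basis of $U$, say with $\ell$ elements, and consider the abelianization map
\[
\rho\colon\ZZ^m\times U\twoheadrightarrow\ZZ^{m+\ell},\qquad
\tv{a}w\mapsto(\mathbf{a},\boldsymbol{\omega}),
\]
where $\boldsymbol{\omega}$ lists the exponent sums of $w$ in that basis. Define
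\[
B_H=\ZZ^{m+\ell}/\langle h_1\rho,\ldots,h_p\rho\rangle,
\]
and let $\chi_H\colon\ZZ^m\times U\twoheadrightarrow B_H$ be $\rho$ followed by the quotient
map. By (F1), we can write down this presentation of $B_H$, and evaluate $\chi_H$ at any
element of $\ZZ^m\times U$.

\begin{lem}\label{lem:key}
With the above notation, $H=\ker\chi_H$.
\end{lem}

\begin{proof}
Given $u,v\in U$, there are vectors $\mathbf{a},\mathbf{b}$ with $\tv{a}u,\tv{b}v\in H$. Since
$\ZZ^m$ is central, $[u,v]=[\tv{a}u,\tv{b}v]\in H$. Hence $\ker\rho=[U,U]\leqslant H$, and so
$H$ is the full preimage under $\rho$ of $H\rho=\langle h_1\rho,\ldots,h_p\rho\rangle$.
\end{proof}

Next we go in the opposite direction, from a homomorphism to a basis of its kernel.

\begin{prop}\label{prop:kernel}
Let $V\leqslant F_n$ have free basis $y_1,\ldots,y_r$, let $B$ be a finitely presented abelian
group, and let $\chi\colon\ZZ^m\times V\to B$ be a homomorphism, given by its values on
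$t_1,\ldots,t_m,y_1,\ldots,y_r$. Put
\[
N=\ker\chi,\qquad D=(\ZZ^m)\chi,\qquad C=(\im\chi)/D .
\]
Then $N$ is finitely generated if and only if $r\leqslant 1$ or $C$ is finite. This condition
is decidable and, when it holds, a basis of $N$ is computable.
\end{prop}

\begin{proof}
By (A), we can compute $C$ and decide whether it is finite. An element $w\in V$ belongs to
$N\pi$ if and only if $\tv{a}\chi=-w\chi$ for some $\mathbf{a}$, that is, if and only if
$w\chi\in D$. Thus $N\pi$ is the kernel of the epimorphism
\[
V\twoheadrightarrow C,\qquad w\mapsto w\chi+D .
\]

Suppose that $r\leqslant1$ or $C$ is finite. If $C$ is finite, (F3) gives a free basis
$z_1,\ldots,z_s$ of $N\pi$. Otherwise $V$ and $C$ are both infinite cyclic, so $N\pi=1$ and we
take $s=0$. Using (A), solve $\tv{a_j}\chi=-z_j\chi$ for each $j$, and compute an abelian basis
of the kernel $N\cap\ZZ^m$ of $\chi$ on $\ZZ^m$. This gives a basis~\eqref{eq:basis} of $N$.

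Suppose now that $r\geqslant2$ and $C$ is infinite. Call the images in $C$ of the prefixes of a
word in the $y_i^{\pm1}$ the \emph{values} of that word. Concatenating words that lie in $N\pi$
creates no new values, and neither does free reduction. So, if $N\pi$ were finitely generated,
its reduced words would have only finitely many values altogether. But $C$ is an infinite
abelian group, so one of the $y_i$, say $y_1$, has image of infinite order. The reduced words
\[
y_1^{\,j}\,y_2\,y_1^{-j}\,y_2^{-1}\qquad(j\geqslant1)
\]
lie in $N\pi$, and their prefixes $y_1^{\,j}$ have pairwise distinct images. Hence $N\pi$ is
not finitely generated, and neither is $N$.
\end{proof}

\section{The coset and subgroup intersection problems}\label{sec:int}

We state the two problems for an arbitrary number $k\geqslant1$ of subgroups, each given by a
finite generating set.

\begin{problem}[\textbf{Coset Intersection Problem, $\CIP(G)$}]
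On input $H_1,\ldots,H_k\leqslant G$ and $g_1,\ldots,g_k\in G$, output an element of
$\bigcap_i g_iH_i$, or report that there is none.
\end{problem}

\begin{problem}[\textbf{Subgroup Intersection Problem, $\SIP(G)$}]
On input $H_1,\ldots,H_k\leqslant G$, output a finite generating set of $\bigcap_i H_i$, or
report that there is none.
\end{problem}

For $\ZZ^m$ both are solved by (A), and for $F_n$ by (F2). For $G=\ZZ^m\times F_n$, one
homomorphism takes care of both. Put $U_i=H_i\pi$, and use (F2) to compute a free basis
$y_1,\ldots,y_r$ of $V=U_1\cap\cdots\cap U_k$. Every $\chi_{H_i}$ is defined on
$\ZZ^m\times V$, so we have
\begin{equation}\label{eq:chi}
\chi\colon\ZZ^m\times V\longrightarrow B_{H_1}\oplus\cdots\oplus B_{H_k},\qquad
x\longmapsto(x\chi_{H_1},\ldots,x\chi_{H_k}),
\end{equation}
and we can compute its values on the generators $t_1,\ldots,t_m,y_1,\ldots,y_r$.

\begin{thm}\label{thm:cip}
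$\CIP(\ZZ^m\times F_n)$ is solvable.
\end{thm}

\begin{proof}
The projection of $\bigcap_i g_iH_i$ is contained in $\bigcap_i(g_i\pi)U_i$. Apply (F2) to the
latter set. If it is empty, so is the former. Otherwise we obtain $v\in F_n$ such that it
equals $vV$. Then $v^{-1}g_i\in\ZZ^m\times U_i$ for all $i$, and every element of
$\bigcap_i g_iH_i$ has the form $vx$ with $x\in\ZZ^m\times V$. For such an $x$,
Lemma~\ref{lem:key} gives
\[
vx\in g_iH_i\iff (v^{-1}g_i)^{-1}x\in H_i\iff x\chi_{H_i}=(v^{-1}g_i)\chi_{H_i}.
\]
So we have to solve
\[
x\chi=\bigl((v^{-1}g_1)\chi_{H_1},\ldots,(v^{-1}g_k)\chi_{H_k}\bigr).
\]
Since the target of $\chi$ is abelian, it suffices to look for $x$ of the form
$\tv{a}y_1^{c_1}\cdots y_r^{c_r}$. This is a linear system in the integer unknowns
$\mathbf{a},c_1,\ldots,c_r$, and (A) applies. If there is no solution, the intersection is
empty. If $x$ is a solution, we output $vx$.
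\end{proof}

\begin{thm}\label{thm:sip}
$\SIP(\ZZ^m\times F_n)$ is solvable. More precisely, $\bigcap_i H_i$ is finitely generated if
and only if $r\leqslant1$ or $C=(\im\chi)/(\ZZ^m)\chi$ is finite, and in that case a basis for
it is computable.
\end{thm}

\begin{proof}
The subgroup $\bigcap_i H_i$ is contained in $\ZZ^m\times V$. By Lemma~\ref{lem:key}, it is
therefore the kernel of the map~\eqref{eq:chi}. Now apply Proposition~\ref{prop:kernel}.
\end{proof}

This completes the proof of the theorem stated in the Introduction. The group $C$ is isomorphic
to $V/(\bigcap_i H_i)\pi$, so our criterion agrees with those of~\cite[Lemma 4.9]{DV13}
and~\cite{DRV}. The proof also works with any finitely generated abelian group in place of
$\ZZ^m$, which is the setting of~\cite{DV22}. One only has to read ``finite generating set''
for ``abelian basis''.

\begin{exm}
In $\langle t\rangle\times F_2$, with $F_2$ free on $a,b$, take $H_1=\langle a,b\rangle$ and
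$H_2=\langle ta,\,b,\,a^d\rangle$, where $d\geqslant0$. Both project onto $F_2$, so $V=F_2$ and
$r=2$. Abelianizing the generators, we find
\begin{align*}
B_{H_1}&=\ZZ^3/\langle(0,1,0),(0,0,1)\rangle\simeq\ZZ,\\
B_{H_2}&=\ZZ^3/\langle(1,1,0),(0,0,1),(0,d,0)\rangle\simeq\ZZ/d\ZZ,
\end{align*}
and $\chi$ sends $t\mapsto(1,1)$, $a\mapsto(0,-1)$, $b\mapsto(0,0)$. Hence
$C\simeq\ZZ/d\ZZ$, generated by the image of $a$. For $d=0$ this is Moldavanski's example, and
$H_1\cap H_2$ is not finitely generated. For $d\geqslant1$, (F3) gives the elements $a^d$ and
$a^jba^{-j}$, $0\leqslant j<d$. They already lie in $\ker\chi$, and $\chi$ is injective on
$\langle t\rangle$, so they form a basis of $H_1\cap H_2$. For every $d$, the cosets $tH_1$ and
$H_2$ meet, because $x\chi=(1,0)$ has the solution $x=ta$. Note that we never had to discover
that $t^d\in H_2$.
\end{exm}

\section{Membership and finite index subgroups}\label{sec:index}

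Lemma~\ref{lem:key} alone gives Proposition 1.11 and Theorem 3.4 of~\cite{DV13}, together with
a formula for the index. Recall that one can decide whether a finitely generated
$U\leqslant F_n$ has finite index and, if so, compute a left transversal for it;
see~\cite{Sta,KM}.

\begin{cor}
Let $H=\langle h_1,\ldots,h_p\rangle\leqslant G=\ZZ^m\times F_n$.
\begin{itemize}
\item[\emph{(i)}] One can decide whether a given $g\in G$ belongs to $H$ and, if so, write it
as a word in the $h_i$.
\item[\emph{(ii)}] We have $[G:H]=[F_n:H\pi]\cdot|B_H|$. One can decide whether this index is
finite and, if so, compute a transversal for $H$.
\end{itemize}
\end{cor}

\begin{proof}
(i). By Lemma~\ref{lem:key}, $g\in H$ if and only if $g\pi\in H\pi$ and $g\chi_H=0$. These
conditions are decided by (F1) and (A). If they hold, enumerate the words in the $h_i$ until
one has the same normal form $\tv{a}w$ as $g$.

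(ii). In the chain $H\leqslant\ZZ^m\times H\pi\leqslant G$, the first index is $|B_H|$ by
Lemma~\ref{lem:key}, and the second is $[F_n:H\pi]$. Both are computable. When both are finite,
let $f$ run over a left transversal of $H\pi$ in $F_n$, and let $e$ run over a set consisting of
one $\chi_H$-preimage of each element of $B_H$. The products $fe$ form a left transversal of
$H$ in $G$, and their inverses form a right one.
\end{proof}

\section{Fixed subgroups}\label{sec:fix}

Finally, consider an endomorphism of $G$ of the form
\[
\Psi\colon\tv{a}u\longmapsto\tv{aQ+uP}\,(u\phi).
\]
Here $\phi$ is an endomorphism of $F_n$, $\mathbf{Q}$ and $\mathbf{P}$ are integer matrices of
sizes $m\times m$ and $n\times m$, and $\mathbf{u}\in\ZZ^n$ is the abelianization of $u$. These
are the endomorphisms of type~(I) in~\cite{DV13}. When $n\geqslant2$ they include all
automorphisms, and the remaining endomorphisms have abelian image. By Goldstein and
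Turner~\cite{GT}, $\Fix\phi$ has finite rank. Proposition~\ref{prop:kernel} now yields the
following form of Theorem 6.4 and Proposition 6.6 of~\cite{DV13}.

\begin{cor}
Let $y_1,\ldots,y_r$ be a free basis of $\Fix\phi$. Then $\Fix\Psi$ is finitely generated if
and only if $r\leqslant1$, or each $\mathbf{y_jP}$ has a nonzero integer multiple in
$\im(\mathbf{Q}-\mathbf{I}_m)$. Given the $y_j$, this condition is decidable and, when it
holds, a basis of $\Fix\Psi$ is computable.
\end{cor}

\begin{proof}
By the definition of $\Psi$, the subgroup $\Fix\Psi$ is the kernel of the homomorphism
\[
\ZZ^m\times\Fix\phi\longrightarrow\ZZ^m,\qquad
\tv{a}u\longmapsto\mathbf{a}(\mathbf{Q}-\mathbf{I}_m)+\mathbf{uP}.
\]
Apply Proposition~\ref{prop:kernel}. Here $D=\im(\mathbf{Q}-\mathbf{I}_m)$, and the abelian
group $C$ is generated by the classes $\mathbf{y_jP}+D$. So $C$ is finite exactly when all
these classes have finite order.
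\end{proof}

\end{document}
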